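\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage{hyperref}
\tikzset{dir/.style={postaction={decorate},
  decoration={markings,mark=at position #1 with {\arrow{>}}}},
  dir/.default=.55}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\define}[1]{{\textit{\textbf{#1}}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nsl}{\mathrm{SL}(n)}
\newcommand{\sk}{\mathcal{S}_n^q}
\newcommand{\ann}{\mathfrak{A}}
\newcommand{\qroot}{q^{1/n}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sub}[1]{\mathrm{sub}\left(#1\right)}
\newcommand{\rev}[1]{\overline{#1}}
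\newcommand{\rt}[1]{\langle #1\rangle}

\title[A short proof of the web basis theorem]{A short proof of the monomial web basis theorem for the SL(N) skein algebra of the twice punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cremaschi--Douglas showed that Sikora's $\nsl$ skein algebra of the twice punctured sphere is a polynomial algebra on $n-1$ explicit crossingless webs whenever $[n-1]!\neq0$.  We give a short proof under the same hypothesis.  Spanning comes from a skein version of Newton's identities, which the defining relation for vertices stops after $n-1$ steps.  Independence comes from an ordinary matrix trace, which sends the generators to non-zero multiples of the elementary symmetric polynomials.  We use neither the quantum trace map nor a comparison with another web category.  The proof also gives the theorem over any commutative ring in which $[n-1]!$ is invertible, and a formula that Cremaschi--Douglas left open.
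\end{abstract}

\maketitle

A regular class function on $\mathrm{SL}_n(\C)$ is a polynomial, in exactly one way, in the elementary symmetric functions $e_1,\dots,e_{n-1}$ of the eigenvalues.  Such functions form the coordinate ring of the $\nsl$ character variety of the annulus $\ann$, that is, of the twice punctured sphere.  Sikora \cite{Sikora} deformed this ring into a skein algebra $\sk$ spanned by links and $n$-valent graphs in the thickened annulus.  The subject of this paper is the following theorem, which says that the classical description survives the deformation.

\begin{introtheorem}[Cremaschi--Douglas \cite{CD}]\label{thm:intro}
If the quantum integers $[1],\dots,[n-1]$ are non-zero, then $\sk$ is a polynomial algebra on $n-1$ explicit crossingless webs $B_1,\dots,B_{n-1}$.  Otherwise, one of these webs is zero in $\sk$.
\end{introtheorem}

The webs are defined in Section \ref{sec:main}, where the result is restated as Theorem \ref{thm:main}.

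There are two earlier approaches.  Queffelec--Rose \cite{QR} used skew Howe duality to prove the analogous statement for the colored trivalent webs of Cautis--Kamnitzer--Morrison \cite{CKM}.  Their result transfers to $\sk$ through Poudel's comparison of the two web theories \cite{Poudel}, which assumes in addition that $[n]\neq0$.  Cremaschi--Douglas work in $\sk$ itself and allow $[n]=0$.  They obtain independence from the highest terms of the $\nsl$ quantum trace map \cite{LY}, which requires stated skein algebras and Fock--Goncharov quantum tori.  Their spanning argument treats small and large winding numbers by different methods.  It also has to avoid the roots of certain polynomials $P_i$ that are not known explicitly, and the quantum trace is needed a second time to locate these roots.

The proof given here follows the classical one.  Newton's identities express the power sums of the eigenvalues through the $e_k$.  We prove a three-term recursion in $\sk$ that does the same for knots of every winding number.  Its $k$-th step divides by $[k]$, and Sikora's vertex relation ends it before $[n]$ is reached.  This gives spanning, under exactly the required hypothesis.  For independence, we cut a web open, insert a diagonal matrix, and take the trace; the web $B_k$ becomes a multiple of $e_k$.  Neither half of the proof depends on the other.  The only theorem we import is the existence of the Reshetikhin--Turaev evaluation of webs in a box (Theorem \ref{thm:rt}), which the quantum trace map also contains as its biangle case.

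The ingredients have a history.  The reduction from links to standard knots is the argument of Lickorish \cite{Lickorish} and Turaev \cite{Turaev}.  The peeling formula goes back to \cite{Sikora}, and \cite{CD} already deduces the last sentence of the theorem from it.  We prove both again in a few lines.  The closest precedent for our recursion is Morton's relation between Turaev's knots and closed symmetrizers in the HOMFLYPT skein of the annulus \cite[Theorem 3.6]{Morton}, where all quantum integers are inverted.  The device of carrying one factor of a symmetrizer around the annulus is taken from there.  See also the Cayley--Hamilton--Newton identities of \cite{IOP} and, for $q=1$, Mead's telescoping proof of Newton's identities \cite{Mead}.  Cutting the annulus and taking a trace is likewise a familiar operation; a version with values in $\mathcal{O}_q(\nsl)$ is studied in \cite[Section 7]{KLW}.  Our contribution is to run the recursion without denominators, to stop it with the vertex relation, and to observe that nothing more is then needed.

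Section \ref{sec:applications} settles two points raised in \cite[Section 3.7]{CD}: the theorem holds over general ground rings, and the formula for $P_i$ computed there for $i\leq4$ holds for all $i$.  The injectivity of the quantum trace and splitting maps, also proved in \cite{CD}, is a separate matter that we do not revisit.

\section*{Preliminary notations and conventions}

Fix an integer $n\geq2$ and a non-zero complex number $\qroot$, with $n$-th power $q$.  For $m\geq1$ put
\begin{equation*}
[m]=q^{m-1}+q^{m-3}+\dots+q^{1-m},\qquad \nu_m=1+q^{-2}+\dots+q^{-2(m-1)}=q^{1-m}[m],
\end{equation*}
and put $[m]!=[1]\cdots[m]$ and $[0]!=1$.  The number $[m]$ vanishes exactly when $q^{2m}=1$ and $q\neq\pm1$.  We write $\sub{x,y,\dots}$ for the unital sub-algebra generated by $x,y,\dots$.

Braids are directed upward.  The positive crossing of the strands $i$ and $i+1$ is $\sigma_i$; in it, the strand moving to the left passes underneath.  Let $t_i$ be the transposition of $i$ and $i+1$.  If $w=t_{i_1}\cdots t_{i_\ell}$ is a reduced word in the symmetric group $\sym_k$, then $\ell(w)=\ell$ is its length and $\sigma_w=\sigma_{i_1}\cdots\sigma_{i_\ell}$ is its \define{positive permutation braid}.  We rescale the crossings, and define the \define{antisymmetrizer} on $k$ strands, by
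\begin{equation*}
g_i=-q^{(1-n)/n}\sigma_i,\qquad A_k=\sum_{w\in\sym_k}\left(-q^{(1-n)/n}\right)^{\ell(w)}\sigma_w .
\end{equation*}
Thus $A_1$ is a single strand and $A_0$ is empty.

\section{Setting}\label{sec:setting}

\subsection{Webs}

Let $\ann=\C\setminus\{0\}$.  A \define{web} is an oriented ribbon graph in $\ann\times(0,1)$, with directed edges and possibly with loop components, in which every vertex is an $n$-valent source or sink.  Every vertex carries a \define{cilium}, which marks the gap between two consecutive half-edges.  Webs are taken up to isotopy and are drawn with the blackboard framing.

A \define{tangle} is a web in a box that may have endpoints on the top and bottom sides.  We write $ST$ for $S$ drawn above $T$, and $S\otimes T$ for $S$ drawn to the left of $T$.  Let $\id_k$ consist of $k$ parallel upward strands.  Let $s$ be a single source whose edges run to the top of the box, and let $s^*$ be a single sink whose edges come from the bottom.  In both, the cilium faces away from the edges.  See Figure \ref{fig:webs}.

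\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick,scale=.85]
\begin{scope}
\foreach \x in {-.7,0,.7}{\draw[dir] (\x,-1.6)--(0,-.5); \draw[dir] (0,.5)--(\x,1.6);}
\draw[red] (0,.5)--(0,.2) (0,-.5)--(0,-.2);
\fill (0,.5) circle (2pt) (0,-.5) circle (2pt);
\node at (0,-2.1) {$ss^*$};
\end{scope}
\begin{scope}[xshift=3.2cm]
\draw[dir] (0,-1.6)--(0,-.7);
\draw[dir] (0,.7)--(0,1.6);
\draw[dir] (0,.7)--(0,-.7);
\draw[dir] (0,.7) to[bend left=70] (0,-.7);
\draw[red] (0,.7)--(-.3,.7) (0,-.7)--(-.3,-.7);
\fill (0,.7) circle (2pt) (0,-.7) circle (2pt);
\node at (0,-2.1) {$I_1$};
\end{scope}
\begin{scope}[xshift=7cm]
\draw[dir] (0,1.1) arc (90:270:1.1);
\draw[dir] (0,1.1) arc (90:-90:1.1);
\draw[dir] (0,1.1) .. controls (.9,.6) and (.9,-.6) .. (0,-1.1);
\draw[red] (0,1.1)--(0,.8) (0,-1.1)--(0,-.8);
\fill (0,1.1) circle (2pt) (0,-1.1) circle (2pt);
\node at (0,0) {$\times$};
\node at (0,-2.1) {$B_1$};
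\end{scope}
\begin{scope}[xshift=11cm]
\draw[dir=.25] (1.4,-1.6) .. controls (1.4,-.4) and (.8,.4) .. (0,.7);
\draw[white,line width=6pt] (0,-.7) .. controls (.8,-.4) and (1.4,.4) .. (1.4,1.6);
\draw[dir=.8] (0,-.7) .. controls (.8,-.4) and (1.4,.4) .. (1.4,1.6);
\draw[dir] (0,-.7)--(0,.7);
\draw[dir] (0,-.7) to[bend left=70] (0,.7);
\draw[red] (0,.7)--(0,1) (0,-.7)--(0,-1);
\fill (0,.7) circle (2pt) (0,-.7) circle (2pt);
\node at (.5,-2.1) {$(s^*\otimes\id_1)\sigma_n(s\otimes\id_1)$};
\end{scope}
\end{tikzpicture}
\caption{The diagrams with vertices used in the proof, for $n=3$.  Cilia are red, and $\times$ is the origin.}
\label{fig:webs}
\end{figure}

\subsection{Skeins}\label{ssec:skeins}

The \define{skein algebra} $\sk$ of \cite{Sikora} is the complex vector space spanned by webs, modulo the following local relations.
\begin{enumerate}
\item[(A)] $q^{1/n}\sigma_1-q^{-1/n}\sigma_1^{-1}=(q-q^{-1})\,\id_2$.
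\item[(B)] A strand with a positive kink is $q^{n-1/n}$ times the strand without it.
\item[(C)] A trivial loop is the scalar $[n]$.
\item[(D)] $ss^*=q^{n(n-1)}A_n$.
\end{enumerate}
Webs are multiplied by stacking in the $(0,1)$ direction.  Up to isotopy this is the same as drawing them in concentric annuli, so $\sk$ is commutative.

We impose the same relations on tangles.  A tangle on $k$ strands is regarded as a tangle on more strands by adding vertical strands on the right.  If $T$ has $d$ incoming ends at the bottom and $d$ outgoing ends at the top, its \define{closure} $\cl_d(T)\in\sk$ joins these ends by parallel arcs running counterclockwise around the origin.  Whenever both sides are defined,
\begin{equation}\label{eq:closure}
\cl(ST)=\cl(TS),\qquad \cl(S\otimes T)=\cl(S)\,\cl(T).
\end{equation}

The \define{reverse} $\rev{W}$ of a web or tangle $W$ has all edges redirected and the same cilia.  Reversing any of (A)--(D) and turning its picture through $180^\circ$ gives back the same relation.  In (D), this operation only permutes the positive permutation braids of each length.  Hence reversal preserves skein identities, and is an automorphism of $\sk$.

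\section{Main result}\label{sec:main}

For $0\leq k\leq n$, let $I_k$ be the tangle on $k$ strands obtained from $ss^*$ by closing its last $n-k$ strands on the right, inside the box.  For $1\leq k\leq n-1$, the \define{$k$-th basis web} is
\begin{equation*}
B_k=\cl_k(I_k).
\end{equation*}
It has one source and one sink, joined by $k$ edges running counterclockwise and $n-k$ edges running clockwise, and both cilia face the origin.  In particular,
\begin{equation}\label{eq:reverse}
\rev{B_k}=B_{n-k}.
\end{equation}
This is the web $B_k$ of \cite{CD}, in what is called there its positive position.  (Other cilia would change it at most by a sign \cite{LS}.)

\begin{theorem}\label{thm:main}
If $[n-1]!\neq0$, then the monomials $B_1^{m_1}\cdots B_{n-1}^{m_{n-1}}$, with $m_i\geq0$, form a basis of $\sk$.  That is, $\sk$ is the polynomial algebra on $B_1,\dots,B_{n-1}$.  If $[n-1]!=0$, then $B_1=0$.
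\end{theorem}

The condition $[n-1]!=0$ says that $q\neq\pm1$ and $q^{2m}=1$ for some $2\leq m\leq n-1$, so this is \cite[Theorem 2.1]{CD}.  We have left out only the trivial case $n=1$.  There $\sk=\C$, because (D) and (C) reduce every web to the empty one, and sending every web to $1$ respects the relations.

The proof is completed in Section \ref{ssec:finishing}.

\section{Spanning}\label{sec:spanning}

Section \ref{ssec:setup} records two properties of the antisymmetrizers, and Section \ref{ssec:last} uses them to express $B_k$ through $A_k$.  Section \ref{ssec:countable} shows that a family of knots generates $\sk$.  In Sections \ref{ssec:recursion} and \ref{ssec:spanning}, we write these knots as polynomials in the $B_k$.  No condition on $q$ is needed before Section \ref{ssec:spanning}.

\subsection{Setup}\label{ssec:setup}

For $k\geq1$, put $C_k=1+g_{k-1}+g_{k-1}g_{k-2}+\dots+g_{k-1}\cdots g_1$, a sum of $k$ terms.

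\begin{lemma}\label{lem:hecke}
For $k\geq1$:
\begin{enumerate}
\item $g_iA_k=A_kg_i=q^{-2}A_k$ for $i<k$, and hence $C_kA_k=A_kC_k=\nu_kA_k$;
\item $A_{k+1}=A_k+A_kg_kC_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Relation (A) is equivalent to $g_i(1+g_i)=q^{-2}(1+g_i)$.  Pairing $w$ with $t_iw$ shows that $1+g_i$ is a left factor of $A_k$.  Pairing $w$ with $wt_i$ shows that it is a right factor.

(2) An element of $\sym_{k+1}$ outside $\sym_k$ is uniquely a product $w\,t_kt_{k-1}\cdots t_j$ with $w\in\sym_k$ and $1\leq j\leq k$, and the lengths of the factors add.
\end{proof}

\subsection{Peeling, and the last sentence of Theorem \ref{thm:main}}\label{ssec:last}

Put $E_k=\cl_k(A_k)$.

\begin{lemma}\label{lem:peeling}
For $0\leq k\leq n$ we have $I_k=q^{\binom n2+\binom k2}[n-k]!\,A_k$.  Consequently $E_n$ is a scalar, and
\begin{equation}\label{eq:BE}
B_k=q^{\binom n2+\binom k2}[n-k]!\,E_k\qquad(1\leq k\leq n-1).
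\end{equation}
\end{lemma}

\begin{proof}
For $k=n$ the formula is (D).  Let $1\leq k<n$, and close the last strand on both sides of Lemma \ref{lem:hecke}(2).  The term $A_k$ acquires a trivial loop.  In the other term $g_k$ becomes a kink, with total coefficient $-q^{(1-n)/n}q^{n-1/n}=-q^{n-1}$.  So closing the last strand of $A_{k+1}$ gives
\begin{equation*}
[n]A_k-q^{n-1}A_kC_k=\left([n]-q^{n-1}\nu_k\right)A_k=q^{-k}[n-k]\,A_k .
\end{equation*}
By (C), the last expression is also correct for $k=0$.  The formula for $I_k$ follows by downward induction, and its closure is \eqref{eq:BE}.  Finally, $q^{n(n-1)}E_n=\cl_n(ss^*)=\cl_0(s^*s)$, and $s^*s$ is isotopic to the scalar $I_0$.
\end{proof}

Taking $k=1$ in \eqref{eq:BE} shows that $B_1=0$ when $[n-1]!=0$.

\subsection{Countable generating set}\label{ssec:countable}

For $d\geq1$, the \define{$d$-th power knot} is $\gamma_d=\cl_d(\sigma_1\sigma_2\cdots\sigma_{d-1})$.

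\begin{lemma}\label{lem:knots}
The knots $\gamma_d$ and $\rev{\gamma_d}$, for $d\geq1$, generate $\sk$.
\end{lemma}

\begin{proof}
Call a knot diagram \define{ascending} if, starting from a point farthest from the origin, each crossing is first met on its under strand.  The diagram of $\gamma_d$ is ascending, and so is a trivial loop.

We first show that ascending knots with the same winding number are isotopic, apart from framing.  After a planar isotopy, such a diagram is a loop $\alpha:[0,1]\to\ann$ with $\alpha(0)=\alpha(1)=1$ and $|\alpha|<1$ elsewhere.  The knot follows $\alpha$ at strictly increasing height, and then drops vertically over the point $1$.  This recipe gives an embedded knot for every loop $\alpha$ satisfying these conditions.  Two such loops with the same winding number are joined through such loops, by interpolating their logarithms linearly, and this gives the isotopy.  By (B) and (C), an ascending knot of winding number $d$ is therefore a multiple of $\gamma_d$ if $d>0$, and a scalar if $d=0$.

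Now let $\mathcal{G}$ be the sub-algebra generated by the $\gamma_d$ and $\rev{\gamma_d}$.  A web has equally many sources and sinks.  Bringing them together in pairs and applying (D), we see that links span $\sk$.  We show that each link diagram lies in $\mathcal{G}$ by induction on its number of crossings.  By (A) and the induction hypothesis, switching a crossing does not affect membership in $\mathcal{G}$.  Switch crossings so that the components lie at different heights, the components of non-negative winding number are ascending, and the reverses of the others are ascending.  The link is then the product of its components, each of which lies in $\mathcal{G}$.
\end{proof}

\subsection{Main result of the section: the recursion}\label{ssec:recursion}

Rescale the power knots by putting
\begin{equation*}
p_d=\cl_d(g_1g_2\cdots g_{d-1})=\left(-q^{(1-n)/n}\right)^{d-1}\gamma_d .
\end{equation*}
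The skeins
\begin{equation*}
F_{d,k}=\cl_d(A_k\,g_kg_{k+1}\cdots g_{d-1})\qquad(1\leq k\leq d)
\end{equation*}
interpolate between $F_{d,1}=p_d$ and $F_{d,d}=E_d$.

\begin{lemma}\label{lem:newton}
For $1\leq k<d$,
\begin{equation}\label{eq:newton}
F_{d,k+1}=E_k\,p_{d-k}+\nu_k\,F_{d,k}.
\end{equation}
Moreover, if $d>n$, then $F_{d,n}$ is a scalar multiple of $p_{d-n}$.
\end{lemma}

\begin{proof}
Put $G=g_{k+1}\cdots g_{d-1}$.  By Lemma \ref{lem:hecke}(2),
\begin{equation*}
F_{d,k+1}=\cl_d(A_kG)+\cl_d(A_kg_kC_kG).
\end{equation*}
Here $A_k$ and $C_k$ involve only the first $k$ strands, and $G$ involves only the other $d-k$.  By \eqref{eq:closure}, the first term is therefore $E_k\,p_{d-k}$.  In the second term, move $C_k$ past $G$ and around the annulus.  This gives $\cl_d(C_kA_kg_kG)$, which is $\nu_kF_{d,k}$ by Lemma \ref{lem:hecke}(1).

Let $d>n$.  Use (D) to replace $A_n$ by $q^{-n(n-1)}ss^*$, and move $s$ around the annulus.  The crossings $g_{n+1},\dots,g_{d-1}$ do not involve the first $n$ strands, so $s$ slides past them, and
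\begin{equation*}
F_{d,n}=q^{-n(n-1)}\,\cl_{d-n}(K\,g_1\cdots g_{d-n-1}),\qquad K=(s^*\otimes\id_1)\,g_n\,(s\otimes\id_1).
\end{equation*}
The diagram of $K$ is on the right of Figure \ref{fig:webs}.  Its two vertices and the $n-1$ edges between them form a copy of $\rev{I_1}$.  By Lemma \ref{lem:peeling}, this copy is a multiple of a single downward strand.  After this replacement only a kink remains, so $K$ is a multiple of $\id_1$ by (B).
\end{proof}

\subsection{Main result of the section: finishing the proof}\label{ssec:spanning}

\begin{proposition}\label{prop:spanning}
If $[n-1]!\neq0$, then $\sk=\sub{B_1,\dots,B_{n-1}}$.
\end{proposition}

\begin{proof}
Call this sub-algebra $\mathcal{B}$.  It contains $E_1,\dots,E_n$ by Lemma \ref{lem:peeling}, and it is preserved by reversal by \eqref{eq:reverse}.  In view of Lemma \ref{lem:knots}, it is enough to show that $p_d\in\mathcal{B}$ for all $d\geq1$.

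Suppose that $p_1,\dots,p_{d-1}\in\mathcal{B}$, and put $r=\min(d,n)$.  Then $F_{d,r}\in\mathcal{B}$, because it equals $E_d$ if $d\leq n$ and is a multiple of $p_{d-n}$ if $d>n$.  For $1\leq k<r$ we have $\nu_k\neq0$ and $E_k\,p_{d-k}\in\mathcal{B}$.  So \eqref{eq:newton} shows in turn that $F_{d,r-1},\dots,F_{d,1}=p_d$ lie in $\mathcal{B}$.
\end{proof}

\section{Linear independence: a matrix trace}\label{sec:independence}

In Section \ref{ssec:rt}, we state the one result that we take from the literature.  In Section \ref{ssec:trace}, we use it to turn skeins into functions on diagonal matrices.  In Section \ref{ssec:finishing}, we compute the functions of the basis webs and conclude.

\subsection{Tangles as linear maps}\label{ssec:rt}

Let $V=\C^n$, with basis $v_1,\dots,v_n$.  Attach $V$ to each upward endpoint of a tangle and $V^*$ to each downward endpoint.  The bottom and top of the tangle then determine two tensor products.  A matrix $D=\mathrm{diag}(x_1,\dots,x_n)$ with $x_1\cdots x_n=1$ acts on each of them in the usual way.

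\begin{theorem}[Reshetikhin--Turaev \cite{RT}, Sikora {\cite[Section 2]{Sikora}}; see also {\cite[Section 3]{LS}}]\label{thm:rt}
To each isotopy class of tangles $T$ one can assign a linear map $\rt{T}$, from the bottom tensor product to the top one, such that:
\begin{enumerate}
\item $\rt{ST}=\rt{S}\rt{T}$ and $\rt{S\otimes T}=\rt{S}\otimes\rt{T}$, identity tangles give identity maps, and the relations {\upshape(A)--(D)} hold;
\item $\rt{T}$ commutes with the action of every $D$ as above;
\item the map $R=q^{1/n}\rt{\sigma_1}$ is given by
\begin{equation*}
R(v_a\otimes v_b)=\begin{cases}
v_b\otimes v_a+(q-q^{-1})\,v_a\otimes v_b,&a<b,\\
q\,v_a\otimes v_a,&a=b,\\
v_b\otimes v_a,&a>b.
\end{cases}
\end{equation*}
\end{enumerate}
\end{theorem}

In the references, $\qroot$ is an indeterminate and the $\rt{T}$ are maps of $U_q(\mathfrak{sl}_n)$-modules with matrix entries in $\Z[q^{\pm1/n}]$.  Property (2) just says that they preserve weights.  All three properties persist when $\qroot$ is specialized to any non-zero complex number.

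\subsection{The trace of a skein}\label{ssec:trace}

Cut a diagram of a web $W$ along a generic ray from the origin, obtaining a tangle $T$.  Define a function of $D$ by
\begin{equation*}
\Phi(W)(D)=\tr\left(D\rt{T}\right).
\end{equation*}

\begin{lemma}\label{lem:trace}
The map $\Phi$ is an algebra homomorphism from $\sk$ to the algebra of functions on diagonal matrices of determinant one.
\end{lemma}

\begin{proof}
Two choices of ray give tangles of the form $ST$ and $TS$.  These have the same trace against $D$ by Theorem \ref{thm:rt}(2).  An isotopy of webs is a succession of moves in small disks, and a skein relation also takes place in a small disk.  Choosing the ray to miss the disk, we see from Theorem \ref{thm:rt} that $\Phi$ is well defined on $\sk$.  Cutting a product of webs, drawn concentrically, gives a tensor product of tangles.  So $\Phi$ is multiplicative.
\end{proof}

\subsection{Annulus computation}\label{ssec:finishing}

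\begin{lemma}\label{lem:elementary}
If $[n-1]!\neq0$, then $\Phi(E_k)=\nu_1\cdots\nu_k\,e_k(x_1,\dots,x_n)$ for $1\leq k\leq n-1$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset V^{\otimes k}$ be the subspace on which $\rt{g_i}=q^{-2}$ for all $i<k$.  By Lemma \ref{lem:hecke}(1), the image of $\rt{A_k}$ lies in $\Lambda$.  By Lemma \ref{lem:hecke}(2) and the identity $1+q^{-2}\nu_j=\nu_{j+1}$, the map $\rt{A_k}$ acts on $\Lambda$ as the scalar $\nu_1\cdots\nu_k$.  Hence $\Phi(E_k)(D)=\nu_1\cdots\nu_k\,\tr(D|_\Lambda)$.

Since $\rt{g_1}=-q^{-1}R$, the space $\Lambda$ consists of the tensors killed by $R+q^{-1}$ in each pair of adjacent factors.  For $a<b$,
\begin{align*}
(R+q^{-1})(v_a\otimes v_a)&=[2]\,v_a\otimes v_a,\\
(R+q^{-1})(\lambda\,v_a\otimes v_b+\mu\,v_b\otimes v_a)&=(q\lambda+\mu)(v_a\otimes v_b+q^{-1}v_b\otimes v_a).
\end{align*}
If $k\geq2$, then $n\geq3$ and so $[2]\neq0$.  Thus a tensor lies in $\Lambda$ exactly when its coefficients vanish if two adjacent indices agree, and are multiplied by $-q$ if an increasing adjacent pair of indices is swapped.  It follows that $\Lambda$ has the basis
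\begin{equation*}
\sum_{w\in\sym_k}(-q)^{\ell(w)}\,v_{a_{w(1)}}\otimes\dots\otimes v_{a_{w(k)}}\qquad(a_1<\dots<a_k).
\end{equation*}
The matrix $D$ multiplies this vector by $x_{a_1}\cdots x_{a_k}$, so $\tr(D|_\Lambda)=e_k(x_1,\dots,x_n)$.
\end{proof}

\begin{proposition}\label{prop:independence}
If $[n-1]!\neq0$, then $B_1,\dots,B_{n-1}$ are algebraically independent.
\end{proposition}

\begin{proof}
By \eqref{eq:BE} and Lemma \ref{lem:elementary},
\begin{equation*}
\Phi(B_k)=q^{\binom n2}[k]!\,[n-k]!\;e_k,
\end{equation*}
and the coefficient is non-zero.  Every monic polynomial of degree $n$ with constant term $(-1)^n$ is the characteristic polynomial of some $D$.  So $(e_1,\dots,e_{n-1})$ takes every value in $\C^{n-1}$, and no non-zero polynomial in the $\Phi(B_k)$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem {\upshape\ref{thm:main}}]
When $[n-1]!\neq0$, the monomials span by Proposition \ref{prop:spanning} and are linearly independent by Proposition \ref{prop:independence}.  The case $[n-1]!=0$ was treated in Section \ref{ssec:last}.
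\end{proof}

\section{Applications}\label{sec:applications}

\subsection{General ground rings}

The relations (A)--(D) make sense over any commutative ring $\Bbbk$ with a chosen unit $\qroot$.

\begin{corollary}
If $[n-1]!$ is invertible in $\Bbbk$, then the skein algebra of the annulus over $\Bbbk$ is the polynomial algebra $\Bbbk[B_1,\dots,B_{n-1}]$.
\end{corollary}

\begin{proof}
A module given by generators and relations commutes with extension of scalars.  So we may take $\Bbbk=\Z[q^{\pm1/n},1/[n-1]!]$, with $\qroot$ an indeterminate.  Section \ref{sec:spanning} divides only by $\qroot$ and $[1],\dots,[n-1]$, so the monomials span over $\Bbbk$.  They are independent by Proposition \ref{prop:independence}, because $\Bbbk$ embeds in $\C$.
\end{proof}

\subsection{The leading coefficients}

For $1\leq i\leq n-1$, the spanning argument of \cite{CD} involves a Laurent polynomial $P_i$ such that $E_i-P_i(\qroot)\gamma_i\in\sub{\gamma_1,\dots,\gamma_{i-1}}$ for every $\qroot$.

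\begin{corollary}
We have $P_i(\qroot)=(-1)^{i-1}q^{-i(i-1)/2+(i-1)/n}\,[i-1]!$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:newton} with $d=i$ and $k=1,\dots,i-1$.  By induction on $i$, this gives
\begin{equation*}
E_i-\nu_1\cdots\nu_{i-1}\,p_i\in\sub{\gamma_1,\dots,\gamma_{i-1}}.
\end{equation*}
Here $\nu_1\cdots\nu_{i-1}\,p_i$ is $\gamma_i$ times the asserted value of $P_i$.  Suppose that $[n-1]!\neq0$.  Then the same display and \eqref{eq:BE} show that $\sub{\gamma_1,\dots,\gamma_j}=\sub{B_1,\dots,B_j}$ for $j\leq n-1$.  By Theorem \ref{thm:main}, $\gamma_i\notin\sub{\gamma_1,\dots,\gamma_{i-1}}$, so the coefficient of $\gamma_i$ is unique.  The two Laurent polynomials thus agree at all but finitely many points, and are equal.
\end{proof}

\end{document}
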